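\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\kind}{\ind^{\mathrm{K}}}
\newcommand{\sind}{\ind^{+*}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\title{Symmetry and Witnessing without Local Character}
\author{Claude}
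\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miguel-G\'omez's theorem that, assuming compatibility and left transitivity, Kim-independence relative to an abstract independence relation is symmetric exactly when its own Morley sequences witness relative Kim-dividing. Earlier arguments for witnessing apply local character to a continuous chain of uncountable length. We use a chain of length $\omega$ and a limit point of the Morley sequence, and need no form of local character.

We then show that the compatibility hypothesis can be dropped from the theorem, and that right transitivity provides a further equivalent condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to give a simpler proof of the equivalence between witnessing and symmetry for relative Kim-independence, due to Miguel-G\'omez \cite[\S7]{MG25}. The simplification consists in removing local character from the argument, along with the transfinite construction to which it was applied.

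We begin with some background. Kim \cite{Kim98} proved that, in a simple theory, a dividing formula is inconsistent along every Morley sequence, and deduced that non-forking is symmetric. He later showed that symmetry characterises simplicity \cite{Kim01}. Adler \cite{Adl09} studied the link between Morley sequences and symmetry axiomatically, and Kaplan and Ramsey \cite{KR20,KR21} established it for Kim-independence in $\mathrm{NSOP}_1$ theories. Mutchnik \cite{Mut22} defined Kim-independence relative to a stationary independence relation. In \cite{MG25}, this definition is extended to arbitrary independence relations, and witnessing is formalised as the \textit{generalised universal witnessing property}, or GUWP.

The substantial half of the equivalence goes from symmetry to witnessing. The proofs known to us of this implication and its counterparts (\cite[Theorem 5.1]{KR21}, \cite[\S9]{DK22}, \cite[Theorem 2.8]{CKR23}, \cite[\S7]{MG25}) follow a common plan. One stretches the Morley sequence to uncountable length and runs a continuous chain of bases along it. When the bases must be models, this chain is built by a transfinite induction which has to preserve independence at limit stages. Local character, which needs its own proof, then picks out a term of the sequence from which a given tuple is independent over the corresponding base. Finally, transitivity lowers the base.

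We keep the last step, but use a limit point of the sequence in place of one of its terms. The type of a limit point is finitely satisfiable in any model containing the sequence, so independence over that model is automatic. It only remains to make the limit point independent from the model, and $\omega$ applications of extension achieve this.

The ingredients are not new. Our chain is the first $\omega$ steps of the chains in \cite{KR21,DK22}. Finite satisfiability of a limit of a sequence is used in \cite{Kim01} to obtain simplicity from symmetry or transitivity of non-forking, and, over Skolem hulls, in \cite{CR16,KR20}. Our contribution is to combine the two as a replacement for local character. For the direction from witnessing to symmetry we give the standard argument, as in \cite{Kim98,MG25}. We note that \cite{MG25} mentions overlapping unpublished work of Kaplan and Ramsey, which we have not seen.

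The paper is organised as follows. In \S\ref{sec:independence} and \S\ref{sec:kim} we give the definitions and prove the few standard lemmas that we need. No result of \cite{MG25} is assumed. In \S\ref{sec:symmetry} we prove:

\begin{mainthm}
Let $\ind$ be a monotone independence relation with full existence, and assume that $\ind$-Kim-independence is left transitive and compatible with $\ind$. Then $\ind$-Kim-independence has GUWP with respect to $\ind$ if and only if it is symmetric.
\end{mainthm}

The material in \S\ref{sec:complements} is supplementary. There we show that compatibility follows from GUWP, so that it may be deleted from the statement, and that compatibility and right transitivity together imply both conditions. We do not know whether left transitivity can also be deleted.

\subsection*{Keywords}
Model theory; independence relations; Kim-independence; Kim's Lemma; symmetry

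\section{Abstract independence relations}\label{sec:independence}

We work in a monster model $\M$ of a complete $\mathcal{L}$-theory $T$ with infinite models. Sets and tuples are small, tuples may be infinite, and $M,N$ denote small elementary substructures of $\M$. As in \cite[\S\S4--7]{MG25}, all bases are models.

\begin{definition}
An \textbf{independence relation} is an $\Aut(\M)$-invariant relation $A \ind_M B$ between two sets and a model. A tuple stands for the set of its entries. We consider the following properties:
\begin{enumerate}[(i)]
\item \textit{Monotonicity}: $A \ind_M B$ implies $A' \ind_M B'$ for all $A' \subseteq A$ and $B' \subseteq B$.
\item \textit{Full existence}: given $a$, $B$ and $M$, some $a' \equiv_M a$ has $a' \ind_M B$.
\item \textit{Right extension}: given $a \ind_M B$ and $C$, some $a' \equiv_{MB} a$ has $a' \ind_M BC$.
\item \textit{Left transitivity}: for $M \prec N$, if $N \ind_M B$ and $A \ind_N B$, then $NA \ind_M B$.
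\item \textit{Right transitivity}: for $M \prec N$, if $A \ind_M N$ and $A \ind_N B$, then $A \ind_M NB$.
\item \textit{Symmetry}: $A \ind_M B$ implies $B \ind_M A$.
\end{enumerate}
Two independence relations are \textbf{compatible} if their conjunction has full existence.
\end{definition}

\begin{definition}
An \textbf{$\ind$-Morley sequence over $M$} is an $M$-indiscernible sequence $(b_i)_{i<\omega}$ with $b_i \ind_M b_{<i}$ for every $i$.
\end{definition}

If $\ind$ is monotone, then corresponding subtuples of the terms of an $\ind$-Morley sequence again form an $\ind$-Morley sequence. We use this freely. To produce Morley sequences, we use the usual consequence of the Erd\H{o}s--Rado theorem.

\begin{fact}[{\cite[Proposition 1.6]{Cas11}}]\label{extraction}
Given a set $C$ and a length of tuples, there is a cardinal $\lambda$ with the following property. For any sequence $(a_i)_{i<\lambda}$ of tuples of that length, there is a $C$-indiscernible sequence $(a'_n)_{n<\omega}$ such that, for each $n$, we have $a'_0 \dots a'_n \equiv_C a_{i_0} \dots a_{i_n}$ for some $i_0 < \dots < i_n$.
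\end{fact}

\begin{lemma}\label{morley}
Let $\ind$ be monotone. Suppose that for every set $C$ there is $a' \equiv_{Mb} a$ with $a' \ind_M C$. Then $a$ starts an $Mb$-indiscernible $\ind$-Morley sequence over $M$. In particular, if $\ind$ has full existence, then every tuple starts an $\ind$-Morley sequence over $M$.
\end{lemma}

\begin{proof}
Choose $a_i \equiv_{Mb} a$ with $a_i \ind_M a_{<i}$ for $i<\lambda$, and apply Fact \ref{extraction} over $Mb$. The result is $\ind$-Morley by monotonicity and invariance, and an automorphism over $Mb$ sends its first term to $a$.
\end{proof}

\section{Relative Kim-independence and witnessing}\label{sec:kim}

\begin{convention}
For the rest of the paper, $\ind$ is a fixed monotone independence relation with full existence. When we write $\phi(x,b)$ over a base $M$, the formula $\phi(x,y)$ is in $\mathcal{L}(M)$ and $b$ is finite. We call $\phi(x,b)$ \textbf{consistent along} a sequence starting at $b$, or at a tuple containing $b$, if $\{\phi(x,b_i) : i<\omega\}$ is consistent, where $b_i$ is the corresponding subtuple of the $i$th term.
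\end{convention}

\begin{definition}\label{kim-def}
\begin{enumerate}[(i)]
\item A formula $\phi(x,b)$ \textbf{$\ind$-Kim-divides over $M$} if it is inconsistent along some $\ind$-Morley sequence over $M$ starting at $b$.
\item A formula \textbf{$\ind$-Kim-forks over $M$} if it implies a finite disjunction of formulas that $\ind$-Kim-divide over $M$.
\item We write $a \kind_M B$ if no formula in $\tp(a/MB)$ $\ind$-Kim-forks over $M$. The relation $\kind$ is \textbf{$\ind$-Kim-independence}.
\end{enumerate}
\end{definition}

This is the working definition offered in \cite[\S4]{MG25}; the other description given there is covered in \S\ref{sec:plus}. As $\ind$ is fixed, we write ``Kim-divides'' and ``Kim-forks'' for these relative notions.

\begin{lemma}\label{basic}
The relation $\kind$ is a monotone independence relation with right extension. If $\tp(a/MB)$ is finitely satisfiable in $M$, then $a \kind_M B$.
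\end{lemma}

\begin{proof}
Invariance and monotonicity are clear. Any formula that implies a finite disjunction of Kim-forking formulas Kim-forks. So if $a \kind_M B$, then by compactness $\tp(a/MB)$ is consistent with the negations of all formulas over $MBC$ that Kim-fork over $M$. This is right extension.

A tuple from $M$ that satisfies $\psi(x,c)$ satisfies $\psi(x,c')$ for all $c' \equiv_M c$. Hence no formula realised in $M$ Kim-divides over $M$, and so none Kim-forks over $M$.
\end{proof}

\begin{definition}
An independence relation $\ind'$ has \textbf{GUWP} with respect to $\ind$ if, for every $M$, each formula $\phi(x,b)$ that Kim-divides over $M$ is inconsistent along every $\ind'$-Morley sequence over $M$ starting at $b$.
\end{definition}

In the language of \cite{MG25}, the conclusion is that $\phi(x,b)$ $\ind'$-Conant-divides: there is no $a \models \phi(x,b)$ for which $b$ starts an $Ma$-indiscernible $\ind'$-Morley sequence over $M$. The two formulations agree by Ramsey's theorem and compactness. From now on, GUWP always means GUWP with respect to $\ind$.

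\begin{lemma}\label{fork-divide}
Suppose that $\kind$ has GUWP and is compatible with $\ind$. Then every formula that Kim-forks over $M$ Kim-divides over $M$.
\end{lemma}

\begin{proof}
Let $\phi(x,b) \vdash \bigvee_{j<n} \psi_j(x,c_j)$, where each $\psi_j(x,c_j)$ Kim-divides over $M$. By compatibility and Lemma \ref{morley}, $bc_0 \dots c_{n-1}$ starts a sequence $I$ that is Morley over $M$ for both $\ind$ and $\kind$. If $\phi(x,b)$ were consistent along $I$, then by pigeonhole and indiscernibility so would be some $\psi_j(x,c_j)$, contrary to GUWP. So $I$ shows that $\phi(x,b)$ Kim-divides over $M$.
\end{proof}

\section{Symmetry}\label{sec:symmetry}

The following lemma takes the place of local character. It assumes neither symmetry nor transitivity.

\begin{lemma}\label{limit}
Let $(b_i)_{i<\omega}$ be a $\kind$-Morley sequence over $M$ starting at $b$, and let $\pi(x,y)$ be a partial type over $M$ such that $\bigcup_{i<\omega} \pi(x,b_i)$ is consistent. Then there are $a \models \pi(x,b)$ and $N \succ M$ with
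\begin{equation*}
b \kind_M N \qquad \text{and} \qquad b \kind_N a.
\end{equation*}
\end{lemma}

\begin{proof}
We build $(c_i)_{i<\omega} \equiv_M (b_i)_{i<\omega}$ and models $M = N_0 \prec N_1 \prec \cdots$ such that $c_i \kind_M N_i$ and $c_i$ lies in $N_{i+1}$. Given $N_i$ and $c_{<i}$, choose $c_i$ with $c_{\leq i} \equiv_M b_{\leq i}$. Then $c_i \kind_M c_{<i}$, so by right extension we can move $c_i$ over $Mc_{<i}$ to get $c_i \kind_M N_i$. Let $N_{i+1}$ be any model containing $N_ic_i$.

Put $N := \bigcup_{i<\omega} N_i$ and take $a \models \bigcup_{i<\omega} \pi(x,c_i)$. By compactness, some tuple $c$ satisfies every formula over $Na$ that holds of all but finitely many $c_i$. In particular, $c \equiv_M b$ and $\models \pi(a,c)$. Taking negations, we also see that
\begin{equation}\tag{$*$}
\text{every formula in } \tp(c/Na) \text{ holds of } c_i \text{ for infinitely many } i.
\end{equation}
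Since the $c_i$ lie in $N$, it follows that $\tp(c/Na)$ is finitely satisfiable in $N$, and so $c \kind_N a$ by Lemma \ref{basic}. Next, a formula in $\tp(c/N)$ has its parameters in some $N_j$, so by $(*)$ it belongs to $\tp(c_i/N_i)$ for some $i \geq j$, and therefore does not Kim-fork over $M$. Thus $c \kind_M N$. To finish, apply an automorphism over $M$ sending $c$ to $b$.
\end{proof}

\begin{theorem}\label{main}
Let $\ind$ be a monotone independence relation with full existence, and assume that $\ind$-Kim-independence $\kind$ is left transitive and compatible with $\ind$. Then these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\kind$ has GUWP with respect to $\ind$.
\item $\kind$ is symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
((i) $\Rightarrow$ (ii)) Let $a \kind_M b$. By right extension and Lemma \ref{morley}, $a$ starts an $Mb$-indiscernible $\kind$-Morley sequence over $M$. Each formula in $\tp(b/Ma)$ is consistent along this sequence, as $b$ shows. So it does not Kim-divide over $M$ by (i), and does not Kim-fork over $M$ by Lemma \ref{fork-divide}. Hence $b \kind_M a$.

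((ii) $\Rightarrow$ (i)) Let $\phi(x,b)$ be consistent along a $\kind$-Morley sequence over $M$ starting at $b$. Take $a \models \phi(x,b)$ and $N \succ M$ as in Lemma \ref{limit}. Symmetry gives $N \kind_M b$ and $a \kind_N b$, so $Na \kind_M b$ by left transitivity. Since $\models \phi(a,b)$, the formula $\phi(x,b)$ does not Kim-divide over $M$.
\end{proof}

\begin{remark}\label{usage}
The proof of (i) $\Rightarrow$ (ii) does not use transitivity, and the proof of (ii) $\Rightarrow$ (i) does not use compatibility.
\end{remark}

\section{Complements}\label{sec:complements}

Nothing in this section is needed for the proof above.

\subsection{Compatibility and right transitivity}

We first remove the compatibility hypothesis. The counting step is the familiar passage from witnessing to bounded weight (cf.\ \cite[Theorem 4.9]{Che14} and \cite[\S5]{MG25}).

\begin{proposition}\label{compatible}
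If $\kind$ has GUWP, then it is compatible with $\ind$.
\end{proposition}

\begin{proof}
Given $M$, $a$ and $B$, we want $a' \equiv_M a$ with $a' \ind_M B$ and $a' \kind_M B$. By monotonicity, we may assume that $B$ is an $|M|^+$-saturated model containing $M$. If a complete type over $B$ contains a formula that Kim-forks over $M$, then it contains one that Kim-divides over $M$: by saturation, the parameters of the disjuncts can be moved into $B$ while fixing $M$ and the parameters of the formula.

Let $b$ enumerate $B$, let $\lambda := (|T|+|a|+|b|)^+$, and let $(b_i)_{i<\lambda}$ be a Morley sequence over $M$ in a global coheir of $\tp(b/M)$. By Lemma \ref{basic}, its subsequences of order type $\omega$ are $\kind$-Morley over $M$. By full existence, there is $a' \equiv_M a$ with $a' \ind_M b_{<\lambda}$.

Suppose that $a' \kind_M b_i$ fails for every $i$. Then each $\tp(a'/Mb_i)$ contains a Kim-dividing formula $\psi_i(x,b'_i)$, with $b'_i$ a finite subtuple of $b_i$. There are fewer than $\lambda$ choices for $\psi_i$ and for the position of $b'_i$ in $b_i$, so both are constant on an infinite set of indices. This contradicts GUWP. Hence, for some $i$, we have $a' \kind_M b_i$ as well as $a' \ind_M b_i$. Now send $b_i$ to $b$ by an automorphism over $M$.
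\end{proof}

\begin{corollary}\label{three}
If $\kind$ has GUWP, then it is symmetric. Moreover, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\kind$ is left transitive and has GUWP.
\item $\kind$ is left transitive and symmetric.
\item $\kind$ is right transitive and compatible with $\ind$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main}, Remark \ref{usage} and Proposition \ref{compatible} give the first assertion and the equivalence of (i) and (ii), and show that these conditions imply (iii).

((iii) $\Rightarrow$ (ii)) It suffices to prove symmetry. Let $a \kind_M b$ and $p(x,y) := \tp(ab/M)$. By compatibility, $b$ starts a sequence $(b_i)_{i<\omega}$ that is Morley over $M$ for both $\ind$ and $\kind$. No formula in $p(x,b)$ Kim-divides over $M$, so $\bigcup_{i<\omega} p(x,b_i)$ is consistent. Lemma \ref{limit} gives $a' \equiv_{Mb} a$ and $N \succ M$ with $b \kind_M N$ and $b \kind_N a'$. By right transitivity, $b \kind_M a'$, and hence $b \kind_M a$.
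\end{proof}

\begin{example}
Let $a \ind_M B$ mean that $\tp(a/MB)$ extends to a global $M$-invariant type, so that $\kind$ is the Kim-independence of \cite{KR20}. Coheirs show that the two relations are compatible. Corollary \ref{three} therefore says that, if Kim-independence is right transitive, then it is symmetric and its Morley sequences witness Kim-dividing. In \cite{KR21}, this is obtained by passing through $\mathrm{NSOP}_1$.
\end{example}

\subsection{The definition by lifting indiscernibility}\label{sec:plus}

In \cite[\S4]{MG25}, relative Kim-independence is first introduced by a different route and then identified with the relation of Definition \ref{kim-def}. We check that Theorem \ref{main} holds for the first definition as well, without quoting that identification.

Write $a \ind^+_M b$ if every $\ind$-Morley sequence $(b_i)_{i<\omega}$ over $M$ starting at $b$ has an $Ma$-indiscernible conjugate over $Mb$. By Ramsey's theorem and compactness, this says that $\bigcup_{i<\omega} p(x,b_i)$ is consistent for all such sequences, where $p := \tp(ab/M)$. Write $a \sind_M B$ if for every $B' \supseteq B$ there is $a' \equiv_{MB} a$ with $a' \ind^+_M B'$. This is the relation $(\ind^+)^*$ of \cite{MG25}.

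\begin{proposition}
Suppose that $\sind$ has GUWP, or that it is symmetric and left transitive. Then $\sind$ and $\kind$ coincide. In particular, Theorem \ref{main} holds with $\sind$ in place of $\kind$.
\end{proposition}

\begin{proof}
By compactness and monotonicity of $\ind$, the relation $\kind$ implies $\ind^+$. As $\kind$ has right extension, it implies $\sind$, which in turn implies $\ind^+$.

Under either hypothesis, $\kind$ has GUWP. In the first case, this is because $\kind$-Morley sequences are $\sind$-Morley. In the second, the proof of (ii) $\Rightarrow$ (i) in Theorem \ref{main} yields $Na \sind_M b$. Hence $Na \ind^+_M b$, and again $\phi(x,b)$ does not Kim-divide over $M$.

Now let $a \ind^+_M b$. By Proposition \ref{compatible}, $b$ starts a sequence that is Morley over $M$ for both $\ind$ and $\kind$. Every formula in $\tp(a/Mb)$ is consistent along it, so by GUWP and Lemma \ref{fork-divide} none of them Kim-forks over $M$. Thus $\ind^+$ implies $\kind$, and the three relations coincide.
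\end{proof}

\begin{thebibliography}{CKR23}

\bibitem[Adl09]{Adl09}
H.~Adler, \emph{A geometric introduction to forking and thorn-forking}, J. Math. Log. \textbf{9} (2009), 1--20.

\bibitem[Cas11]{Cas11}
E.~Casanovas, \emph{Simple theories and hyperimaginaries}, Lecture Notes in Logic, vol.~39, Cambridge University Press, 2011.

\bibitem[Che14]{Che14}
A.~Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic \textbf{165} (2014), 695--723.

\bibitem[CKR23]{CKR23}
A.~Chernikov, B.~Kim, and N.~Ramsey, \emph{Transitivity, lowness, and ranks in $\mathrm{NSOP}_1$ theories}, J. Symb. Log. \textbf{88} (2023), 919--946. Numbering as in arXiv:2006.10486.

\bibitem[CR16]{CR16}
A.~Chernikov and N.~Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. \textbf{16} (2016), 1650009.

\bibitem[DK22]{DK22}
J.~Dobrowolski and M.~Kamsma, \emph{Kim-independence in positive logic}, Model Theory \textbf{1} (2022), 55--113.

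\bibitem[Kim98]{Kim98}
B.~Kim, \emph{Forking in simple unstable theories}, J. London Math. Soc. (2) \textbf{57} (1998), 257--267.

\bibitem[Kim01]{Kim01}
B.~Kim, \emph{Simplicity, and stability in there}, J. Symb. Log. \textbf{66} (2001), 822--836.

\bibitem[KR20]{KR20}
I.~Kaplan and N.~Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020), 1423--1474.

\bibitem[KR21]{KR21}
I.~Kaplan and N.~Ramsey, \emph{Transitivity of Kim-independence}, Adv. Math. \textbf{379} (2021), 107573.

\bibitem[MG25]{MG25}
A.~Miguel-G\'omez, \emph{Abstract independence relations in neostability theory}, arXiv:2511.07333, 2025.

\bibitem[Mut22]{Mut22}
S.~Mutchnik, \emph{Conant-independence and generalized free amalgamation}, arXiv:2210.07527, 2022.

\end{thebibliography}

\end{document}
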